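\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\newcommand{\sect}[1]{\par\vspace{4ex}\noindent\textbf{#1}\par\nopagebreak\vspace{1ex}}
\newcommand{\head}[1]{\par\vspace{1.5ex}\noindent\textbf{#1}\hspace{.7em}\ignorespaces}
\newcommand{\done}{\hspace{.5em}$\Box$\par\vspace{1ex}}
\newcommand{\e}{\varepsilon}

\title{\textbf{Exact volume of hyperbolic 2--bridge links\\ from two similar triangles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
\textbf{Abstract.} A. Tsvietkova expressed the shapes of the tetrahedra in the canonical decomposition of a hyperbolic 2-bridge link complement as rational functions of one root of a polynomial, built from an alternating diagram. This determines the volume exactly. We give a short proof. Around a strand of the link, each level of the decomposition is seen as two similar triangles. Comparing them gives one scalar recursion, which yields both the shapes and the polynomial.
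\end{quote}

\sect{1. Introduction}

This note gives a short proof of the main result of \cite{Tsv} (Theorem 3.1 there, with Corollary 3.1.1 and Remarks 2.2 and 3.3). The result says that each tetrahedron shape in the canonical decomposition of a hyperbolic 2-bridge link complement is a ratio of labels of the diagram. These labels are explicit rational functions of the first crossing label, which is a root of an explicit polynomial.

The proof in \cite{Tsv} starts from the region equations of \cite{TT}. It evaluates several matrix products by induction, in terms of Fibonacci type polynomials, and follows three families of labels through separate cases for the first twist, the last twist, and twists with one crossing. We move along the diagram by crossings rather than by twists. One sequence of labels then suffices, every shape is a ratio of consecutive terms, and the recursion says only that two Euclidean triangles are similar. The argument consists of Proposition 2.1, Lemma 2.2 and Theorem 3.1.

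Several other approaches are known. M. Sakuma and J. Weeks \cite{SW} solved the gluing equations by recursively defined polynomials, and E. Chesebro \cite{Ch} has recently developed this solution through Farey recursion. K. Hikami and R. Inoue \cite{HI} used cluster mutations. Volume formulae that bypass the canonical decomposition are given in \cite{JK} and, for knots, in \cite{Ma}. The work closest to this note is that of D. Lee and M. Sakuma \cite{LS}, which follows \cite{Jo} and \cite{ASWY}. They compute the same paths on the cusp as we do, by extending the holonomy to an orbifold group and applying Markoff trace identities. Here the shapes and the polynomial are found without matrices, traces or gluing equations.

As in \cite{Tsv}, we take as known which triangulation is the canonical one. This fact, recalled in Section 2, supplies no formula for a shape. We use no lemma of \cite{Tsv} or \cite{TT}. It is also stated in \cite{Tsv}, without proof, that the geometric root maximizes volume; in Proposition 3.2 we deduce this from volume rigidity. Section 4 recovers the formulae of \cite{Tsv} in their original notation.

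\sect{2. Obtaining the labels from similar triangles}

Let $D$ be the standard reduced, alternating diagram of a hyperbolic 2-bridge link $L$, with twists of $n_1,\dots,n_k$ crossings, where $k,n_1,n_k\ge2$. Number the crossings $1,\dots,c$ from left to right, and put $\e_i=(-1)^{j+1}$ if crossing $i$ lies in the $j^{\rm th}$ twist.

We recall the triangulation of Sakuma and Weeks. Let $S$ be the four-punctured sphere obtained as the quotient of $\mathbb R^2\setminus\mathbb Z^2$ by the group generated by half-turns about lattice points. The lattice lines whose slopes are the vertices of a Farey triangle cut $S$ into four ideal triangles, with one edge of each slope at every puncture. Let $\sigma_1,\dots,\sigma_c$ be the Farey triangles crossed by the geodesic from $\infty$ to $1/(n_1+1/(n_2+\dots+1/n_k))$, and let $S_i$ be $S$ triangulated by $\sigma_i$. For $1<i<c$, name the vertices of $\sigma_i$ so that $p_i,x_i$ belong to $\sigma_{i-1}$ and $p_i,y_i$ belong to $\sigma_{i+1}$. For $2\le i\le c-2$ we have
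\begin{equation}\label{step}
(p_{i+1},x_{i+1})=
\begin{cases}(p_i,y_i)&\text{if }\e_{i+1}=\e_i,\\ (y_i,p_i)&\text{otherwise.}\end{cases}
\end{equation}
In the diagram, $p_i$ is the slope of the crossing arc at crossing $i$. This arc bounds a face of $S_i$ together with two vertical arcs, of slopes $x_i$ and $y_i$, which join the twist to the neighboring strand on the left and on the right of the crossing.

For $2\le i\le c-2$, the edges of slopes $p_i,y_i$ cut $S$ into two quadrilaterals. Each becomes a tetrahedron when we draw its diagonal of slope $x_i$ below and its diagonal of slope $y_{i+1}$ above. These two tetrahedra form \textit{level} $i$, with bottom $S_i$ and top $S_{i+1}$. Stack the levels. Then fold $S_2$ along each of its two edges of slope $y_2$, identifying the two faces adjacent to that edge. Fold $S_{c-1}$ in the same way along its edges of slope $x_{c-1}$.

\head{Known fact.} \textit{The result is an ideal triangulation of $S^3\setminus L$, in which the loops around the punctures of $S_i$ are meridians} \cite{SW}. \textit{In the complete hyperbolic structure it is isotopic to a triangulation by non-degenerate geodesic ideal tetrahedra} \cite[Appendix]{GF}, \textit{and this is the canonical decomposition} (\cite{Gu}; also announced in \cite{ASWY}).

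\vspace{1ex}
The tetrahedra cut the Euclidean cusp tori into triangles. We give each vertex of such a triangle the slope of the edge on which it lies. Two symmetries will be used. First, the translations by $\mathbb Z^2$ act on $S$, preserving orientation and all slopes. They therefore act on the triangulation, and by Mostow--Prasad rigidity they are realized by orientation-preserving isometries. They permute the punctures transitively, and translation by a primitive vector of slope $p_i$ exchanges the two tetrahedra of level $i$. Second, any vertex of an ideal tetrahedron can be moved to any other by a half-turn that preserves each pair of opposite edges. Together these give:
\begin{quote}
$(*)$\quad \textit{Any two cusp triangles of level $i$ are related by an orientation-preserving similarity that matches the vertices of slope $p_i$ and the vertices of slope $y_i$.}
\end{quote}

Around a puncture, $S_i$ traces on the cusp a closed path $Z_i$ of three segments, with vertices of slopes $p_i,x_i,y_i$. Since $Z_i$ is a meridian, the three complex translations along these segments have a non-zero sum. The \textit{label} of a segment is its translation divided by this sum. Labels are non-zero. They do not depend on the scale, on the direction of travel or, by symmetry, on the puncture. For $1<i<c$, let
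\[
b_{i-1}=\text{the label of $p_ix_i$ in $Z_i$},\qquad a_i=\text{the label of $p_iy_i$ in $Z_i$}.
\]

\head{Proposition 2.1.} We have $b_1=1$ and $a_{c-1}=1$. For $2\le i\le c-2$, put $z_i=b_{i-1}/b_i$. Then
\[
a_i+b_i=1,\qquad
a_{i+1}=\begin{cases}z_i\,a_i&\text{if }\e_{i+1}=\e_i,\\ (1-z_i)\,a_i&\text{otherwise.}\end{cases}
\]

\head{Proof.} The fold makes $Z_2$ double back at $y_2$. The two segments at that vertex cancel, so the third has label $b_1=1$. Likewise $Z_{c-1}$ doubles back at $x_{c-1}$, so $a_{c-1}=1$.

Lift $Z_i$ to a path $0,X,Y,1$ in $\mathbb C$, with vertices of slopes $p_i,x_i,y_i,p_i$. Our puncture is an end of the lower diagonal in one tetrahedron of level $i$, and of the upper diagonal in the other. The first gives the cusp triangle $0XY$. The second gives a triangle $YY'1$, where $Y'$ has slope $y_{i+1}$ (Fig.~1). Thus $Z_{i+1}$ lifts to $0,Y,Y',1$.

\begin{center}
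\begin{tikzpicture}[scale=.72]
\coordinate (O) at (0,0); \coordinate (X) at (2.795,-1.84);
\coordinate (Y) at (5.5,.8); \coordinate (N) at (8.295,2.16);
\coordinate (I) at (10,0);
\fill[gray!15] (O)--(X)--(Y)--cycle;
\fill[gray!15] (Y)--(N)--(I)--cycle;
\draw[thick] (O)--node[below left]{$b_{i-1}$}(X)--(Y)--node[below]{$a_i$}(I);
\draw[thick,dashed] (O)--node[above]{$b_i$}(Y)--node[pos=.7,above left]{$(1-z_i)a_i$}(N)--node[above right]{$z_ia_i$}(I);
\node[left] at (O){$0$}; \node[below] at (X){$X$};
\node[below right] at (Y){$Y$}; \node[above] at (N){$Y'$};
\node[right] at (I){$1$};
\end{tikzpicture}

\textit{Fig. 1. The paths $Z_i$ (solid) and $Z_{i+1}$ (dashed)}
\end{center}

By definition $X=b_{i-1}$ and $1-Y=a_i$. Also $Y=b_i$, because $\{p_i,y_i\}=\{p_{i+1},x_{i+1}\}$. Hence $a_i+b_i=1$. By $(*)$, an orientation-preserving similarity takes $0,Y,X$ to $1,Y,Y'$, so
\[
\frac{1-Y'}{1-Y}=\frac XY=z_i .
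\]
The two segments at $Y'$ therefore have labels $1-Y'=z_ia_i$ and $Y'-Y=(1-z_i)a_i$. By \eqref{step}, $a_{i+1}$ is the first of these if $\e_{i+1}=\e_i$, and the second otherwise.\done

All labels are thus determined by $w=a_2$. We check that this number is the parameter used in \cite{Tsv}. The \textit{crossing label} of an edge is defined as follows \cite[\S3]{TT}. Lift the edge to the geodesic from $\infty$ to $0$, so that the meridian at $\infty$ is $\zeta\mapsto\zeta+1$. The label is the number $W$ for which the meridian at $0$ adds $1$ to the coordinate $-W/\zeta$. Write $W(s)$ for the label of an edge of slope $s$, with the meridians directed counterclockwise around the punctures of $S$.

\head{Lemma 2.2.} For a vertex $s$ of $\sigma_i$, $1<i<c$, the number $W(s)$ is the product of the labels of the two segments of $Z_i$ that meet at $s$.

\head{Proof.} One of the faces of $S_i$ adjacent to the edge lifts to a triangle with vertices $\infty,0,v$, in counterclockwise order. Its corner at $\infty$ runs from $0$ to $v$, and has label $v$. Its corner at $0$ runs from $v$ to $\infty$, and has label $0-(-W/v)=W/v$. These two corners join the slope $s$ to the two other slopes of $\sigma_i$.\done

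In \cite{Tsv} the meridians are directed by an orientation of $L$, and the crossing label of the $j^{\rm th}$ twist is called $w_j$. Let $\kappa_j=1$ if the two strands of this twist run the same way, and $\kappa_j=-1$ if not. Reversing one meridian changes the sign of $W$, so $W(p_i)=\kappa_jw_j$ for the crossings $i$ of this twist. In particular,
\begin{equation}\label{w}
w=a_2b_1=W(p_2)=\kappa_1w_1 .
\end{equation}

\sect{3. Tetrahedron shapes and volume}

Define rational functions of $t$ by $B_1=1$, $B_2=1-t$ and, for $2\le i\le c-2$,
\begin{equation}\label{rec}
R_i=\frac{B_{i-1}}{B_i},\qquad
1-B_{i+1}=\begin{cases}R_i\,(1-B_i)&\text{if }\e_{i+1}=\e_i,\\ (1-R_i)(1-B_i)&\text{otherwise.}\end{cases}
\end{equation}
By induction $B_i(0)=1$, so no $B_i$ vanishes identically. Let $P\in\mathbb Z[t]$ be the numerator of $B_{c-1}$ in lowest terms; then $P(0)\neq0$. Put
\[
V(t)=2\sum_{i=2}^{c-2}\e_i\,\mathcal D(R_i(t)),\qquad
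\mathcal D(z)=\Lambda(\arg z)+\Lambda\Big(\arg\frac{z-1}z\Big)+\Lambda\Big(\arg\frac1{1-z}\Big),
\]
where $\Lambda$ is the Lobachevsky function. Recall that $\mathcal D(1/z)=-\mathcal D(z)$, and that for $\operatorname{Im}z>0$ an ideal tetrahedron of shape $z$ has volume $\mathcal D(z)$ \cite[Chapter 7]{Th}.

Each $z_i$ is a ratio of two sides of a triangle, so it is not real. Reversing the orientation of $S^3$ conjugates all labels, and we choose the orientation for which $\operatorname{Im}z_2>0$.

\head{Theorem 3.1.} Let $L$ be a hyperbolic 2-bridge link with the diagram $D$, and let $w=\kappa_1w_1$. Then

\smallskip\noindent\textbf{(i)}\quad $P(w)=0$, and $b_i=B_i(w)$ for $1\le i\le c-2$;

\smallskip\noindent\textbf{(ii)}\quad both tetrahedra on level $i$ of the canonical decomposition have shape $z_i^{\e_i}$ at their edges of slope $p_i$, where $z_i=b_{i-1}/b_i=R_i(w)$;

\smallskip\noindent\textbf{(iii)}\quad the volume of $S^3\setminus L$ is $V(w)$.

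\head{Proof.} Set $b_{c-1}=1-a_{c-1}=0$. By Proposition 2.1 and \eqref{w}, the numbers $b_i$ satisfy \eqref{rec} with $t=w$, and none of the denominators $b_2,\dots,b_{c-2}$ is zero. This gives (i).

Let $\Delta_i$ be the triangle $0XY$ of Fig.~1. The shape at its vertex $p_i$ is $X/Y=z_i$ if its vertices $(p_i,y_i,x_i)$ are in counterclockwise order, and $1/z_i$ otherwise. The triangles $\Delta_i$ and $\Delta_{i+1}$ lie on opposite sides of their common side $p_iy_i$. So $(p_i,y_i,x_i)$ in $\Delta_i$ has the same orientation as $(p_i,y_{i+1},y_i)$ in $\Delta_{i+1}$. By \eqref{step}, the latter triple is $(p_{i+1},y_{i+1},x_{i+1})$ if $\e_{i+1}=\e_i$, and its reverse otherwise. The orientation thus changes exactly when $\e_i$ does, and it is counterclockwise for $i=2$. With $(*)$, this gives (ii). Adding the volumes of the tetrahedra gives (iii).\done

It remains to recognize $w$ among the roots of $P$. Call a root $t$ \textit{admissible} if no $R_i(t)$ equals $0$, $1$ or $\infty$, so that the formula for $V(t)$ makes sense. The root $w$ is admissible, by (ii).

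We use volume rigidity \cite{Fr} in the following form. Suppose the tetrahedra of an ideal triangulation of an oriented cusped hyperbolic 3-manifold $M$ of finite volume are given shapes in $\mathbb C\setminus\{0,1\}$, whose product around each edge is $1$. Then the sum of $\mathcal D$ over these shapes is at most the volume of $M$. Equality holds only if the resulting holonomy is conjugate, by an isometry of $\mathbb H^3$, to that of the complete structure.

\head{Proposition 3.2.} Every admissible root $t\ne w$ of $P$ satisfies $V(t)<V(w)$.

\head{Proof.} Evaluate all functions at an admissible root $t$. Since $t\ne0$, induction in \eqref{rec} shows that $B_i$ and $1-B_i$ are finite and non-zero for $2\le i\le c-2$.

Orient $L$, and direct each $Z_i$, at each puncture, as a positive meridian. Assign to its segments $p_ix_i$, $x_iy_i$, $y_ip_i$ the vectors $B_{i-1}$, $B_i-B_{i-1}$, $1-B_i$. On $Z_2$ these are $1,-t,t$, and on $Z_{c-1}$ they are $B_{c-2},-B_{c-2},1$. The assignment therefore respects the folds: two segments that double back have opposite vectors, and the third, a whole meridian with vector $1$, is glued to another such segment.

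By \eqref{rec}, the vectors on $Z_i$ and $Z_{i+1}$ fit together as in Fig.~1, with $R_i$ in place of $z_i$. So all cusp triangles of level $i$ close up, and they are the cusp triangles of a tetrahedron with shape $R_i^{\e_i}$ at slope $p_i$. The shape at each corner is the ratio of the two vectors issuing from it, and the product of these ratios around a vertex telescopes to $1$. Volume rigidity gives $V(t)\le V(w)$.

Suppose equality holds. The developed ideal vertices are fixed by the peripheral subgroups, each of which now has a single fixed point. So the shapes are either the geometric ones or their conjugates. The latter would give $V(t)=-V(w)$. Hence $R_2(t)=R_2(w)$, that is, $t=w$.\done

We illustrate the recursion on the knot and the link treated in \cite{Tsv}.

\head{Example 3.3.} For the knot with Conway code 3 1 3, the signs $\e_2,\dots,\e_6$ are $+,+,-,+,+$. From \eqref{rec},
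\[
B_3=\frac{1-2t}{1-t},\qquad B_4=\frac{1-3t+2t^2+t^3}{(1-t)(1-2t)},\qquad
B_5=\frac{1-5t+8t^2-3t^3-t^4-t^5}{(1-2t)(1-3t+2t^2+t^3)},
\]
and one more step gives $P=(1-4t+4t^2+t^3)(1-3t+2t^2+t^4)$. Here $\kappa_1=-1$, and $P(-w_1)$ is the polynomial of \cite[Example 3.4]{Tsv}. The geometric root $w\approx0.4323+0.1368i$ belongs to the cubic factor, and $V(w)\approx5.138$.

\head{Example 3.4.} For the link with Conway code 3 2 3, the signs $\e_2,\dots,\e_7$ are $+,+,-,-,+,+$, and
\[
P=(1-t)^3(1-3t+2t^2+2t^3)(1-4t+4t^2+2t^3-3t^4-2t^5).
\]
The root $t=1$ is not admissible. The geometric root $w\approx0.4590+0.2236i$ belongs to the middle factor, and $V(w)\approx7.518$, as in \cite[Example 3.5]{Tsv}.

\sect{4. The formulae in terms of twists}

This section is not needed to compute shapes or volume. It shows that the formulae of \cite{Tsv} follow from the results above. Fix the $j^{\rm th}$ twist, and put
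\[
s=n_1+\dots+n_{j-1},\qquad n=n_j,\qquad \e=(-1)^{j+1},\qquad W_j=\kappa_jw_j .
\]

The edge labels of \cite{Tsv} measure the segments $x_i\to p_i$ and $p_i\to y_i$ against the meridian of a strand directed from left to right. They agree with ours up to a sign, given by the cyclic order of the slopes $x_i,p_i,y_i$. As in the proof of Theorem 3.1, this order changes exactly when $\e_i$ does. With the normalization $b^1_1=1$ of \cite{Tsv}, the labels there are
\[
u_1^j=\e\, b_s\quad(j>1),\qquad b^j_m=\e\, b_{s+m}\quad(0<m<n),\qquad u_3^j=\e\, a_{s+n}\quad(j<k).
\]
We write $b_0^j$ for $u_1^j$, and keep $b_{c-1}=0$. (The very last label in \cite{Tsv} is instead that of the complementary segment, namely $\e\,a_{c-1}=\e$.)

By Proposition 2.1, the four cases of \cite[Theorem 3.1]{Tsv} become the following identities on level $i$:
\[
\begin{array}{lll}
\text{(i)}& (\e-b^k_{n-2})/\e=a_i/a_{i+1}\in\{1/z_i,\ 1/(1-z_i)\}\quad & \text{for } j=k,\ i=c-2;\\[.8ex]
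\text{(ii)}& -b^j_{n-1}/u_1^{j+1}=z_i & \text{for } i=s+n;\\[.8ex]
\text{(iii)}& -u_3^j/\big((-1)^j-b_1^{j+1}\big)=a_i/a_{i+1}=1/(1-z_i) & \text{for } i=s+n;\\[.8ex]
\text{(iv)}& b^j_{m-1}/b^j_m=z_i & \text{for } i=s+m,\ 0<m<n.
\end{array}
\]
In each case the ratio or its reciprocal, whichever lies in the upper half-plane, is one of the three shapes of the tetrahedron. The statement printed in the arXiv version of \cite{Tsv} differs from this list in the signs in (i), the denominator in (iii), and the last index within a twist. These appear to be misprints: the forms above are the ones used there for $z_3$ in Example 3.4 and, up to a reciprocal, for $z_2,z_5$ in Example 3.5.

The recursions of \cite{Tsv} follow as well. For a crossing $i\ne1,c$ of the twist, Lemma 2.2 gives
\begin{equation}\label{twist}
b_i=1-\frac{W_j}{b_{i-1}},\qquad W(y_i)=\frac{W_j\,W(x_i)}{b_{i-1}^2}.
\end{equation}
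The first identity is the recursion of \cite[Lemma 3.2]{Tsv}. Let $f_0=0$, $f_1=1$ and $f_{m+1}=f_m-W_jf_{m-1}$. For $j>1$, the products $g_m=b_s\cdots b_{s+m-1}$ obey the same recurrence, with $g_0=1$ and $g_1=b_s$. So $g_m=b_sf_m-W_jf_{m-1}$ for $1\le m\le n$. For $1<j<k$ we apply the first identity in \eqref{twist} at $i=s+n$, and multiply the second along the twist:
\[
u_3^j=\frac{\e\,W_j\,g_{n-1}}{g_n},\qquad W_{j+1}=\frac{W_j^n\,W_{j-1}}{g_n^2}.
\]
For $j=1$ we have $b_m=f_{m+1}/f_m$ and $W(x_2)=-W_1$, so the same steps give $u_3^1=W_1f_{n-1}/f_n$ and $W_2=-W_1^n/f_n^2$. In both cases $a_{s+n}+b_{s+n}=1$ reads $u_1^{j+1}=u_3^j-\e$. These are the formulae of \cite[Proposition 2.1]{Tsv} that enter the computation. Finally, for $j=k$ the condition $b_{c-1}=0$ gives $g_n=0$, which is the equation of \cite[Remark 2.2]{Tsv}.

\sect{5. Acknowledgments}

The theorem is due to Tsvietkova \cite{Tsv}, as is the idea of reading shapes as ratios of diagram labels. The first reduction to one polynomial is due to Sakuma and Weeks \cite{SW}. The layered picture of the cusp, with paths that double back at the folds, comes from \cite{SW} and \cite{GF}. The three labels of $Z_i$ are J{\o}rgensen's complex probabilities, and the step in Proposition 2.1 is equivalent to their known transformation rule \cite{Jo,ASWY}. A second-order recursion for a different triangulation of 2-bridge knot complements appears in \cite{OT}. What this note contributes is the direct derivation of the theorem from $(*)$ and the two folds.

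\begin{thebibliography}{99}

\bibitem{ASWY} H. Akiyoshi, M. Sakuma, M. Wada, Y. Yamashita, \textit{Punctured torus groups and 2-bridge knot groups. I}, Lecture Notes in Mathematics 1909, Springer, Berlin (2007).

\bibitem{Ch} E. Chesebro, \textit{Geometry for Kleinian groups generated by a parabolic pair}, arXiv:2512.17044.

\bibitem{Fr} S. Francaviglia, \textit{Hyperbolic volume of representations of fundamental groups of cusped 3-manifolds}, Int. Math. Res. Not. (2004), no. 9, 425--459.

\bibitem{Gu} F. Gu\'eritaud, \textit{G\'eom\'etrie hyperbolique effective et triangulations id\'eales canoniques en dimension trois}, doctoral thesis, Universit\'e Paris-Sud (2006).

\bibitem{GF} F. Gu\'eritaud, \textit{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, with an appendix by D. Futer, Geom. Topol. 10 (2006), 1239--1284.

\bibitem{HI} K. Hikami, R. Inoue, \textit{Cluster algebra and complex volume of once-punctured torus bundles and two-bridge links}, arXiv:1212.6042.

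\bibitem{JK} K. Jo, H. Kim, \textit{Symplectic quandles and parabolic representations of 2-bridge knots and links}, arXiv:2002.10792.

\bibitem{Jo} T. J{\o}rgensen, \textit{On pairs of once-punctured tori}, Kleinian Groups and Hyperbolic 3-Manifolds, London Math. Soc. Lecture Note Ser. 299, Cambridge Univ. Press (2003), 183--207.

\bibitem{LS} D. Lee, M. Sakuma, \textit{A variation of McShane's identity for 2-bridge links}, Geom. Topol. 17 (2013), 2061--2101.

\bibitem{Ma} J. March\'e, \textit{A formula for the volume of two-bridge knots}, arXiv:2403.07133.

\bibitem{OT} T. Ohtsuki, T. Takata, \textit{On the Kashaev invariant and the twisted Reidemeister torsion of two-bridge knots}, Geom. Topol. 19 (2015), 853--952.

\bibitem{SW} M. Sakuma, J. Weeks, \textit{Examples of canonical decompositions of hyperbolic link complements}, Japan. J. Math. (N.S.) 21 (1995), no. 2, 393--439.

\bibitem{TT} M. Thistlethwaite, A. Tsvietkova, \textit{An alternative approach to hyperbolic structures on link complements}, Algebr. Geom. Topol. 14 (2014), 1307--1337.

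\bibitem{Th} W. P. Thurston, \textit{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, electronic version 1.1 (2002).

\bibitem{Tsv} A. Tsvietkova, \textit{Exact volume of hyperbolic 2-bridge links}, arXiv:1211.5089.

\end{thebibliography}
\end{document}
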